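\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\NL}{N_{\rm LSP}}
\newcommand{\Bo}{B_{\rm odd}}
\newcommand{\mL}{m_{\rm LSP}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\hc}{{\rm h.c.}}

\title{\bf Exact Bounds on Superpartner Production by Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The case against a stable LSP in theories with light moduli rests on the number of superpartners produced per decay, $\NL$. We show that the supersymmetry algebra bounds this number. For a supersymmetric modulus of mass $M$, each decay product is $R$-odd with probability at least its kinetic energy divided by $M$, for any couplings and any multiplicity. With massless products, $\NL\ge1$ and at least half of all decays contain superpartners. Both bounds are attained. For non-supersymmetric moduli the corresponding bounds are set by the modulino mass. They hold to all orders in the visible couplings if the visible sector is sequestered, and take the form of a tree-level supergravity sum rule if the spectrum is split. We convert these results into a lower bound on the relic density.
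\end{abstract}

\section{Introduction}

The Higgs mass and the limits from the LHC favor superpartners well above the weak scale. Moduli point the same way, since a scalar with gravitational couplings must weigh tens of TeV or more to decay before nucleosynthesis~\cite{cmp}. If $R$-parity is conserved, its decays also produce LSPs, and there are too many unless they annihilate efficiently or $\NL$ is very small~\cite{mr,fr,blinov}.

Bose, Dine and Draper~\cite{bdd} organized this subject according to whether the moduli are absent, supersymmetric, or non-supersymmetric. They concluded that light moduli typically overproduce an accessible LSP. Their argument extends the tree-level results of~\cite{tree,et} with a Ward identity, which equates two-body rates into massless particles and into their superpartners. For broken supersymmetry they argued that the rates should remain comparable. They also described a possible exception, in which the modulus decays only to Higgs bosons.

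Two-body widths are known in many supergravity models~\cite{et,hnt,bae}, and no-scale moduli can avoid two-body decays to superpartners altogether~\cite{hnt,rx}. Superpartners still arise at higher orders. This has been estimated in~\cite{ads}, studied with parton showers in~\cite{km}, and computed for three- and four-body decays in~\cite{bd}. These calculations treat particular operators or approximations, and an order-one branching ratio continues to be quoted as a generic expectation~\cite{fr26}. Two questions remain:
\begin{enumerate}
\item Can any choice of couplings or final states make $\NL$ small for a supersymmetric modulus?
\item When supersymmetry is broken, which physical quantity controls $\NL$?
\end{enumerate}

We answer these with inequalities. Let $\Bo$ be the fraction of decays containing an $R$-odd particle. The hypotheses are given in full below, and the results are as follows.
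\begin{enumerate}
\item Supersymmetric moduli: a decay product of energy $E_i$ and mass $m_i$ is $R$-odd with probability
\begin{equation}
p_i\ge\frac{E_i-m_i}{M}.
\label{main}
\end{equation}
With $\epsilon=\sum_i m_i/M$,
\begin{equation}
\NL\ge1-\epsilon,\qquad \Bo\ge\tfrac12(1-\epsilon).
\label{main2}
\end{equation}
These hold at every point of every $n$-body phase space. No expansion in couplings is used.
\item Non-supersymmetric moduli, sequestered visible sector: a saxion with any combination of the standard dimension-5 couplings has
\begin{equation}
\Bo\ge\frac{4m_{\tilde a}^2}{M^2+4m_{\tilde a}^2}
\label{saxion}
\end{equation}
among its visible decays, to all orders in the visible couplings. Here $m_{\tilde a}$ is the axino mass. Similar bounds hold without a shift symmetry.
\item Non-supersymmetric moduli, split spectrum: the vanishing of the tree-level gaugino masses implies a sum rule that bounds the gaugino widths from below. The Higgs-only exception of~\cite{bdd} fails for a gravitational-strength modulus and winos of $0.3$--$3$~TeV.
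\end{enumerate}
To our knowledge the first two results and the sum rule are new. The Higgs-only result applies the mechanism of~\cite{km,bd} to a spectrum without Higgsinos or sfermions.

Sections~\ref{sec:S} and~\ref{sec:NS} treat supersymmetric and non-supersymmetric moduli. Section~\ref{sec:relic} gives the relic density, and Section~\ref{sec:concl} concludes. Three calculations are collected in the appendices.

\section{Supersymmetric Moduli}
\label{sec:S}

In this section we assume the following.
\begin{enumerate}
\item The theory has unbroken $N=1$ supersymmetry in flat space and a conserved $R$-parity.
\item The modulus $\sigma$ is a narrow, $R$-even, real scalar in a self-conjugate massive chiral multiplet, as for $W=\frac12M\Phi^2$.
\item The supercharges act additively on the outgoing particles and commute with the transition operator~\cite{ward}. Where an infrared regulator is needed, it must preserve this property.
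\end{enumerate}
The products may have any spins and supersymmetric masses, and may be composite. The bounds also hold for an incoherent mixture of the two real scalars in $\Phi$. This describes a condensate whose two components are split in mass by more than their widths.

\subsection{Supersymmetry and the Final State}

Fix a list of $n$ outgoing supermultiplets and their momenta, with total momentum $(M,\vec0)$. We call this a \emph{configuration}. Its states form a finite-dimensional space, the graded tensor product of the $n$ multiplets. The decay amplitudes form a vector $\Psi$ in this space. All probabilities below are conditional on the configuration, and inclusive statements follow by averaging.

Write the supercharges as $Q_\alpha=\sqrt{2M}\,a_\alpha$, with $a_\alpha=\sum_iq^i_\alpha$. For a set $A$ of particles, let $q^A_\alpha=\sum_{i\in A}q^i_\alpha$. The supersymmetry algebra gives
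\begin{equation}
\{q^A_\alpha,q^{A\dagger}_\beta\}=\frac{(E_A+\vec p_A\cdot\vec\tau)_{\alpha\beta}}{M},
\qquad \{q^A_\alpha,q^A_\beta\}=0,
\label{algebra}
\end{equation}
where $\vec\tau$ are the Pauli matrices. Charges of disjoint sets anticommute. The $R$-parity $R_i$ of particle $i$ anticommutes with $q^i$ and commutes with the other $q^j$.

For the whole final state, Eq.~(\ref{algebra}) says that $a_1$ and $a_2$ are two canonical fermion modes. Define
\begin{equation}
\Delta=a_1a_2,\qquad S=e^{i\theta}\Delta+e^{-i\theta}\Delta^\dagger .
\end{equation}
The operator $S$ exchanges the empty and doubly occupied states and annihilates the singly occupied ones. Its eigenvalues are $0$ and $\pm1$.

The complex scalar $\phi$ in $\Phi$ commutes with $Q^\dagger$, so it creates the doubly occupied state of the modulus multiplet. Its conjugate creates the empty state, with the same norm by CPT. A real scalar is thus an equal-weight superposition of the two, and has $S=1$ for a suitable $\theta$. The transition operator commutes with $S$, so
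\begin{equation}
S\Psi=\Psi
\label{eigen}
\end{equation}
in every configuration. This is the only dynamical input.

The other ingredient is the size of $s_A=e^{i\theta}q_1^Aq_2^A+\hc$ A rotation diagonalizes Eq.~(\ref{algebra}) and leaves $q^A_1q^A_2$ unchanged. The eigenvalues are $u_\pm=(E_A\pm|\vec p_A|)/M$. Thus $q^A_\pm=\sqrt{u_\pm}\,c_\pm$ with canonical modes $c_\pm$, and $q^A_-=0$ if $u_-=0$. It follows that
\begin{equation}
\|s_A\|=\sqrt{u_+u_-}=\frac{m_A}{M},
\label{norm}
\end{equation}
where $m_A$ is the invariant mass of $A$.

\subsection{The Branching Ratio and the Number of LSPs}

We first prove an inequality that does not assume Eq.~(\ref{eigen}). For any unit vector $\Psi$ with $c\equiv\langle\Psi|S|\Psi\rangle\ge\epsilon$,
\begin{equation}
\Bo\ge\frac12\left[1-\epsilon c-\sqrt{(1-\epsilon^2)(1-c^2)}\right].
\label{master}
\end{equation}

Let $\Pi=\prod_i(1+R_i)/2$ project onto states without superpartners, so that $1-\Bo=\|\Pi\Psi\|^2$. If $\Pi\Psi=0$ there is nothing to prove. Otherwise set $x=\Pi\Psi/\|\Pi\Psi\|$, and expand
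\begin{equation}
S=\sum_is_i+\sum_{i\ne j}\left(e^{i\theta}q^i_1q^j_2+\hc\right).
\label{expand}
\end{equation}
Each term of the second sum changes the $R$-parity of two particles, and has zero expectation value in $x$. By Eq.~(\ref{norm}), $c_0\equiv\langle x|S|x\rangle\le\epsilon$.

The operators $(1\pm S)/2$ are positive and sum to one. We apply the Cauchy--Schwarz inequality to each, as in the standard bound on the overlap of quantum states~\cite{fc}:
\begin{equation}
\sqrt{1-\Bo}=\langle x|\Psi\rangle\le\tfrac12\sqrt{(1+c_0)(1+c)}+\tfrac12\sqrt{(1-c_0)(1-c)} .
\end{equation}
The square of the right side is $\frac12[1+\cos(\arccos c_0-\arccos c)]$. This increases with $c_0$ for $c_0\le c$, so we may replace $c_0$ by $\epsilon$. The result is Eq.~(\ref{master}).

A supersymmetric modulus has $c=1$, so $\Bo\ge(1-\epsilon)/2$. Superpartners are produced in pairs and each yields at least one LSP, so $\NL\ge2\Bo$. This proves Eq.~(\ref{main2}).

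Eq.~(\ref{eigen}) also determines where the superpartners appear. Divide the products into any set $A$ and its complement $\bar A$, and let $p_A$ be the probability that $A$ has odd total $R$-parity. In Appendix~\ref{app:cluster} we prove
\begin{equation}
|1-2p_A|\le\frac{(m_A+m_{\bar A})^2}{M^2}.
\label{cluster}
\end{equation}
In a decay to two narrow jets, for example, each jet is $R$-odd almost exactly half of the time, whatever its contents.

Now take $A$ to be the single particle $i$. Then $m_{\bar A}^2=M^2-2ME_i+m_i^2$ and $m_i+m_{\bar A}\le M$, so
\begin{equation}
\min(p_i,1-p_i)\ge\frac{E_i}{M}-\frac{m_i(m_i+m_{\bar A})}{M^2}\ge\frac{E_i-m_i}{M}.
\end{equation}
This proves Eq.~(\ref{main}). We may sum it over the visible particles alone. The mean number of visible superpartners is then at least the mean visible kinetic energy divided by $M$, even if hidden particles are emitted in the same decay.

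\subsection{Saturation of the Bounds}

Take $n\ge2$ massless chiral fields with $R$-even scalars, and
\begin{equation}
W=\tfrac12M\Phi^2+y\,\Phi X_1\cdots X_n .
\end{equation}
At leading order the squared amplitude into $n$ scalars is $|y|^2M^2/2$, from $|F_\Phi|^2$. With particles $i$ and $j$ replaced by fermions it is $|y|^2s_{ij}/2$, where $s_{ij}$ is their invariant mass squared. Since $\sum_{i<j}s_{ij}=M^2$ and $\sum_js_{ij}=2ME_i$,
\begin{equation}
\Bo=\tfrac12,\qquad \NL=1,\qquad p_i=E_i/M .
\end{equation}
The massless bounds are therefore attained for every $n$, throughout phase space.

For massive products take $W=\frac12M\Phi^2+(m+y\Phi)X_1X_2$, with real parameters and $\sigma=\sqrt2\,{\rm Re}\,\phi$. With $\epsilon=2m/M$, the widths to fermions and to scalars are
\begin{equation}
\Gamma_{f,s}=\frac{y^2M}{16\pi}\sqrt{1-\epsilon^2}\,(1\mp\epsilon^2).
\end{equation}
Thus $\Bo=(1-\epsilon^2)/2$, which saturates Eq.~(\ref{cluster}).

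The second assumption cannot be dropped. If $W=M\Phi\Phi'$ and only $\Phi$ couples to $W_\alpha^2$, then ${\rm Re}\,\phi$ has no tree-level decay to a gaugino pair. It is a coherent superposition of states from two degenerate self-conjugate multiplets.

\subsection{Annihilation and Small Soft Masses}

A modulus at a point of enhanced symmetry may be unable to decay singly. Consider instead the annihilation of $k$ quanta of $\sigma$ at rest. Apply Eq.~(\ref{expand}) to the initial state, with $M$ replaced by $kM$. Each $s_i$ has expectation value $1/k$, and the cross terms have none. Hence $\langle S\rangle=1$, and since $\|S\|=1$ the state is an eigenvector. Eqs.~(\ref{main}) and~(\ref{main2}) therefore hold, with $M\to kM$, for every process $k\sigma\to$ anything whose amplitude is finite at threshold.

The bound is also stable under perturbations. Suppose soft breaking changes the amplitudes to $\Psi=\Psi_0+\delta\Psi$, with $S\Psi_0=\Psi_0$, $\|\Psi\|=1$ and $\|\delta\Psi\|\le\eta$. The weight of $\Psi$ outside the $S=1$ eigenspace is at most $\eta^2$, so $c\ge1-2\eta^2$. Eq.~(\ref{master}) then gives
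\begin{equation}
\Bo\ge\tfrac12(1-\epsilon)-\eta .
\label{stable}
\end{equation}
(When $c<\epsilon$ the right side is not positive.) At tree level and fixed generic momenta, $\eta={\cal O}(m_{\rm soft}/M)$ in any channel that survives the supersymmetric limit. We do not claim a uniform estimate of $\eta$ in the soft and collinear regions.

\subsection{Summary}

No choice of couplings suppresses superpartner production by a supersymmetric modulus. The bound disappears only if nearly all of the energy goes into the rest masses of the products.

\section{Non-Supersymmetric Moduli}
\label{sec:NS}

\subsection{$F$-terms and the Modulino Mass}

When a real mass eigenstate $\sigma$ oscillates, so does the auxiliary field. Write
\begin{equation}
\delta\phi=\xi\,\sigma,\qquad \delta F=\zeta\,\sigma,\qquad r\equiv\frac{|\zeta|^2}{M^2|\xi|^2}.
\end{equation}
A supersymmetric modulus has $r=1$.

For a modulus that does not mix with the goldstino multiplet, supersymmetry breaking can be described by spurions:
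\begin{equation}
{\cal L}=\int d^4\theta\,(1+\nu\theta^2+\nu^*\bar\theta^2+\dots)\Phi^\dagger\Phi+\left[\int d^2\theta\,\tfrac12(\mu+b\theta^2)\Phi^2+\hc\right].
\end{equation}
The modulino mass is $|\mu|$, and $\delta F=-\nu\,\delta\phi-\mu^*\delta\phi^*$. The two scalar mass eigenstates have $\xi_2=i\xi_1$. Hence $\zeta_1+i\zeta_2=-2\mu^*\xi_1^*$, independently of $\nu$, and
\begin{equation}
M_1\sqrt{r_1}+M_2\sqrt{r_2}\ge2|\mu| .
\label{triangle}
\end{equation}
If $\sigma_2$ is an axion, the shift symmetry requires $\zeta_2=0$. The saxion then has
\begin{equation}
r=4m_{\tilde a}^2/M^2 .
\label{rsaxion}
\end{equation}

\subsection{Decays to a Sequestered Visible Sector}

Suppose that the visible sector is supersymmetric and feels supersymmetry breaking only through $\Phi$. This is the limit in which the other soft terms, and their dependence on the modulus, are negligible at the scale $M$. We work to first order in the coupling of the modulus, and $\Bo$ refers to its visible decays.

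Any coupling linear in $\Phi$ can be written as
\begin{equation}
\int d^2\theta\,\Phi\,{\cal O}+\hc\ \supset\ \sigma\,(\xi\,{\cal O}_F+\zeta\,{\cal O}+\hc),
\end{equation}
with ${\cal O}$ chiral. A K\"ahler term $\Phi J$ corresponds to ${\cal O}=-\bar D^2J/4$.

Let $\chi$ and $\chi'$ be the components of ${\cal O}|0\rangle$ and ${\cal O}^\dagger|0\rangle$ in a given configuration. Chirality gives $a^\dagger_\alpha\chi=0$ and $a_\alpha\chi'=0$, so $\chi$ is doubly occupied and $\chi'$ is empty. With a suitable phase for $Q$ we have ${\cal O}_F=\frac12\{Q_1,[Q_2,{\cal O}]\}$. The amplitude vector is therefore
\begin{equation}
\Psi=\left(\zeta\chi+M\xi^*\Delta^\dagger\chi'\right)+\left(M\xi\,\Delta\chi+\zeta^*\chi'\right).
\label{state}
\end{equation}
The first bracket is doubly occupied and the second is empty.

Assume now that some symmetry of the visible theory and of this coupling would forbid the term $\int d^2\theta\,\Phi^2$. It may be discrete, and it may be an $R$-symmetry. Explicitly, $Q\to e^{-i\gamma}Q$ and ${\cal O}\to e^{i\omega}{\cal O}$, with $e^{2i(\omega-\gamma)}\ne1$. Choose the outgoing multiplets to have definite charges. Then $\Delta\chi$ and $\chi'$ have the different eigenvalues $e^{i(\omega-2\gamma)}$ and $e^{-i\omega}$, and are orthogonal. With $n_0=\|\chi\|^2+\|\chi'\|^2$,
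\begin{equation}
\|\Psi\|^2=(|\zeta|^2+M^2|\xi|^2)\,n_0,\qquad \langle\Psi|\Delta|\Psi\rangle=M\xi^*\zeta\,n_0 .
\label{norms}
\end{equation}
The visible dynamics cancels in the ratio, and the best choice of $\theta$ gives $c=2\sqrt r/(1+r)$. For massless products, Eq.~(\ref{master}) becomes
\begin{equation}
\Bo\ge\frac{\min(1,r)}{1+r}.
\label{minr}
\end{equation}
This is attained at tree level by $\Phi W_\alpha^2$ for $r\le1$, and by $W=\Phi H_uH_d$ for $r\ge1$.

The symmetry is needed. With both $W=y\Phi H_uH_d$ and $K=z\Phi^\dagger H_uH_d+\hc$, the Higgsino and Higgs amplitudes are proportional to $y\xi+z\zeta^*$ and $y\zeta+zM^2\xi^*$. For $r\ne1$ the first can be tuned to zero without the second.

For the usual couplings we can say more. The MSSM without soft terms or a Higgsino mass has Fayet's $U(1)_R$~\cite{fayet} to all orders in perturbation theory. The Higgs superfields have charge $0$ and the matter superfields charge $1$, so every $R$-even particle is neutral. The standard dimension-5 couplings~\cite{mr} are $\Phi W_\alpha^2$, $\Phi$ times a Yukawa term, and the K\"ahler terms $\Phi Q^\dagger Q$ and $\Phi^\dagger H_uH_d$. In each of them ${\cal O}$ has charge $2$.

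The terms $\zeta\chi$ and $\zeta^*\chi'$ in Eq.~(\ref{state}) then carry charges $\pm2$, and the other two terms are neutral. A charged state must contain superpartners, so Eq.~(\ref{norms}) gives
\begin{equation}
\Bo\ge\frac{r}{1+r}.
\label{rbound}
\end{equation}
The right side is the two-body, tree-level gaugino fraction found by Endo and Takahashi~\cite{et}. Eq.~(\ref{rbound}) shows that no interference among these operators, no additional radiation, and no visible-sector loop can lower it.

Combining Eq.~(\ref{rbound}) with Eq.~(\ref{rsaxion}) proves Eq.~(\ref{saxion}). Without a shift symmetry, Eq.~(\ref{triangle}) shows that at least one of the two scalars has
\begin{equation}
\Bo\ge\frac{4|\mu|^2}{(M_1+M_2)^2+4|\mu|^2}.
\label{pair}
\end{equation}
The no-scale modulus~\cite{hnt,rx} evades this bound because its partner is the goldstino.

\subsection{Decays with a Split Spectrum}

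If the sfermions are as heavy as the moduli, the visible sector is far from supersymmetric. Lightness of the gauginos then supplies a different constraint.

Consider any $N=1$ supergravity theory of neutral chiral fields $z^i$, in a Minkowski vacuum with $F$-term breaking. Set $M_p=1$ and $G=K+\ln|W|^2$. The auxiliary fields and the fermion mass matrix are~\cite{wb}
\begin{equation}
F^i=-e^{G/2}G^i,\qquad \mu_{ij}=e^{G/2}\left(\nabla_iG_j+\tfrac13G_iG_j\right),
\end{equation}
where $G^i=g^{i\bar k}G_{\bar k}$. The goldstino direction is a null vector of $\mu_{ij}$. The other singular values are the physical fermion masses, and we call the smallest $\mu_{\min}$.

Let $f$ be the kinetic function of a gauge group of dimension $N_g$, and let $h=F^i\partial_if$. The tree-level gaugino mass is $h/(2\,{\rm Re}f)$, so a split spectrum means $h=0$ in the vacuum. A canonical real mass eigenstate $\sigma_I$ then has the tree-level widths~\cite{tree,hnt}
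\begin{equation}
\Gamma_I^{AA}=\frac{N_gM_I^3\,|\partial_If|^2}{64\pi({\rm Re}f)^2},\qquad
\Gamma_I^{\lambda\lambda}=\frac{N_gM_I\,|\partial_Ih|^2}{64\pi({\rm Re}f)^2}.
\end{equation}

The holomorphic derivatives of $h$ are model dependent, but the antiholomorphic ones are fixed. Since $f$ is holomorphic,
\begin{equation}
\partial_{\bar j}h=-e^{G/2}\,\partial_if\left(g^{i\bar k}\nabla_{\bar j}G_{\bar k}+\tfrac12G^iG_{\bar j}\right)=-\partial_if\,g^{i\bar k}\,(\mu_{kj})^* ,
\label{dh}
\end{equation}
where the second step uses $G^i\partial_if=0$. The same condition makes $\partial f$ orthogonal to the goldstino direction, so $\|\bar\partial h\|\ge\mu_{\min}\|\partial f\|$. Completeness of the $\sigma_I$ gives
\begin{equation}
\sum_I|\partial_Ih|^2=\|\partial h\|^2+\|\bar\partial h\|^2,\qquad \sum_I|\partial_If|^2=\|\partial f\|^2 .
\end{equation}
Therefore, for any $K$ and $W$ and any number of moduli,
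\begin{equation}
\sum_I\frac{\Gamma_I^{\lambda\lambda}}{M_I}\ \ge\ \mu_{\min}^2\sum_I\frac{\Gamma_I^{AA}}{M_I^3}.
\label{sumrule}
\end{equation}
(For a massless field the terms are defined by their limits.) If $\partial f\ne0$, at least one scalar that couples to the gauge multiplet thus has $\Gamma^{\lambda\lambda}_I\ge(\mu_{\min}/M_I)^2\,\Gamma^{AA}_I$.

For a saxion there is an equality. Let $v$ be its direction in field space, so that the axion direction is $iv$. The shift symmetry leaves $G$ invariant and changes $f$ by a constant, so $\partial_{iv}h=0$. Then
\begin{equation}
\partial_vh=(\partial_v+i\partial_{iv})h=2\,v^{j*}\partial_{\bar j}h .
\end{equation}
If the saxion and axino are mass eigenstates, Eq.~(\ref{dh}) gives $|\partial_vh|=2m_{\tilde a}|\partial_vf|$, or
\begin{equation}
\Gamma^{\lambda\lambda}/\Gamma^{AA}=4m_{\tilde a}^2/M^2 .
\end{equation}
As a check, the KKLT axion model of~\cite{hnt} has $M\simeq\sqrt2\,m_{3/2}$ and $m_{\tilde a}\simeq m_{3/2}$, and the widths computed there are in the ratio $2$.

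The sum rule is empty if the moduli do not appear in $f$. This is the exception of~\cite{bdd}, where the Higgsinos and sfermions are heavy and the modulus decays through $\sigma H^\dagger H$. However, the Higgs bosons can radiate an off-shell $W$, which converts into a wino pair. We compute this process in Appendix~\ref{app:higgs}, with the Higgsinos and sfermions decoupled. At order $\alpha_2^2$,
\begin{equation}
\NL\ge\frac{\alpha_2^2}{14\pi^2}\left[\left(\ln\frac{M^2}{8m_{\tilde W}^2}-2\right)^3-1\right].
\label{higgs}
\end{equation}
For $\alpha_2=0.03$ and $M=80$~TeV, the right side is $2.3\times10^{-3}$, $6.6\times10^{-4}$ and $9.4\times10^{-5}$ at $m_{\tilde W}=0.3$, $1$ and $3$~TeV. It grows with $M$.

\subsection{Summary}

For the standard couplings, the mass that controls superpartner production is that of the modulino. A saxion with a comparably heavy axino produces gauginos at a rate comparable to gauge bosons, however light the gauginos are. Removing the coupling to the gauge multiplets still leaves the rate in Eq.~(\ref{higgs}).

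\section{Decays and the Relic Density}
\label{sec:relic}

Suppose that a modulus of width $\Gamma=\kappa M^3/4\pi M_p^2$ dominates the universe and decays to the visible sector. Define
\begin{equation}
T_R=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\!\sqrt{\Gamma M_p}
\simeq5.5~{\rm MeV}\;\kappa^{1/2}\left(\frac{10.75}{g_*}\right)^{1/4}\left(\frac{M}{100~{\rm TeV}}\right)^{3/2}.
\end{equation}
Let $\sv$ be an upper bound on the LSP annihilation coefficient at times later than $1/\Gamma$. In Appendix~\ref{app:boltz} we show that the Boltzmann equations of~\cite{mr}, with constant $g_*$, imply
\begin{equation}
\frac{n_{\rm LSP}}{s}\ge\frac{0.24\,T_R}{M/\NL+2\sv M_p^2\,\Gamma}.
\label{yield}
\end{equation}
The two terms correspond to the familiar estimates without and with annihilation~\cite{mr,blinov}.

The limit $\Omega h^2\le0.12$ requires $\mL\,n_{\rm LSP}/s\le4.4\times10^{-10}$~GeV. One of the two terms in the denominator must then exceed $2.7\times10^8\,(\mL/{\rm GeV})\,T_R$. Nucleosynthesis requires $T_R\ge4$~MeV~\cite{hannestad}, which gives $M>80\,\kappa^{-1/3}$~TeV and $M/T_R<2.1\times10^7\kappa^{-1/3}$. A viable model must therefore satisfy either
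\begin{equation}
\NL<8\times10^{-4}\;\kappa^{-1/3}\;\frac{100~{\rm GeV}}{\mL}
\label{optA}
\end{equation}
or
\begin{equation}
T_R>50~{\rm MeV}\;\frac{\mL}{100~{\rm GeV}}\;\frac{10^{-7}~{\rm GeV}^{-2}}{\sv}\left(\frac{10.75}{g_*}\right)^{1/2}.
\label{optB}
\end{equation}

Our bounds determine when the first option is available. For $\kappa=1$:
\begin{enumerate}
\item A supersymmetric modulus with light decay products needs $\mL\lesssim80$~MeV.
\item A saxion obeying Eq.~(\ref{saxion}) needs $m_{\tilde a}\lesssim0.01\,M\,(100~{\rm GeV}/\mL)^{1/2}$.
\item A modulus that decays to Higgs bosons, with a wino LSP between $0.3$ and $3$~TeV, violates Eq.~(\ref{optA}) by more than a factor of three.
\end{enumerate}
Otherwise Eq.~(\ref{optB}) must hold. For $\mL=300$~GeV and $\sv=10^{-7}~{\rm GeV}^{-2}$, this requires $T_R\gtrsim0.1$~GeV and a modulus near or above a PeV. The same scale was obtained in~\cite{bdd} with $\NL=1$ taken as an input.

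\section{Conclusions}
\label{sec:concl}

For a supersymmetric modulus with massless decay products, $\NL\ge1$ follows from the supersymmetry algebra. It holds for all couplings and multiplicities, it extends to annihilation, and it cannot be improved. For non-supersymmetric moduli, the expectation of comparable rates is replaced by inequalities among physical masses and widths.

These results have definite limits. Visible soft masses enter the all-orders statements only through Eq.~(\ref{stable}), and the results for a split spectrum are at leading order. Without a shift symmetry, Eqs.~(\ref{pair}) and~(\ref{sumrule}) constrain at least one scalar, which need not be the last to decay. We have not treated resonant particle production.

The hypotheses also tell a model builder what has to change. Direct production of superpartners can be suppressed by a light modulino, a no-scale structure, degenerate multiplets, a tuned cancellation, or kinematics. The radiative processes of~\cite{km,bd} and Eq.~(\ref{higgs}) must then still be checked. If neither Eq.~(\ref{optA}) nor Eq.~(\ref{optB}) can be met, the LSP must be unstable, as in~\cite{baer26}, or be diluted later.

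\appendix

\section{The $R$-Parity of Part of a Decay}
\label{app:cluster}

Here we prove Eq.~(\ref{cluster}). The matrices in Eq.~(\ref{algebra}) for $A$ and $\bar A$ sum to the identity, so one rotation diagonalizes both. With $v_\pm=1-u_\pm$,
\begin{equation}
q^A_\pm=\sqrt{u_\pm}\,c_\pm,\quad q^{\bar A}_\pm=\sqrt{v_\pm}\,d_\pm,\quad
u_+u_-=\frac{m_A^2}{M^2},\quad v_+v_-=\frac{m_{\bar A}^2}{M^2},
\end{equation}
where $c_\pm$ and $d_\pm$ are canonical modes. If an eigenvalue vanishes, we adjoin the missing mode in its empty state and count it as $R$-odd when filled. This changes no probability.

For each sign, the total and relative modes are
\begin{equation}
a=\sqrt u\,c+\sqrt v\,d,\qquad b=\sqrt v\,c-\sqrt u\,d .
\end{equation}
They are again canonical, and $c=\sqrt u\,a+\sqrt v\,b$. Writing $Z_c=1-2c^\dagger c$, and similarly for $a$ and $b$,
\begin{equation}
Z_c=uZ_a+vZ_b-2\sqrt{uv}\,(a^\dagger b+b^\dagger a).
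\label{Zc}
\end{equation}
The parity $R_A$ anticommutes with $c_\pm$ and commutes with $d_\pm$. Hence $R_A=R'Z_{c_+}Z_{c_-}$, where $R'$ is unitary and commutes with all four modes.

Let $P$ project onto $S=1$. It involves only the $a$ modes, and
\begin{equation}
PZ_{a_\pm}P=Pa_+^\dagger a_-P=0,\qquad PZ_{a_+}Z_{a_-}P=P,\qquad Pa_+a_-P=\tfrac12e^{-i\theta}P .
\end{equation}
Terms odd in the $a$ modes also vanish between two factors of $P$. Multiplying the two copies of Eq.~(\ref{Zc}) gives
\begin{equation}
PR_AP=\frac{R'}{M^2}\left[m_A^2+m_{\bar A}^2Z_{b_+}Z_{b_-}+2m_Am_{\bar A}\left(e^{i\theta}b_+b_-+\hc\right)\right]P .
\end{equation}
Both $Z_{b_+}Z_{b_-}$ and $e^{i\theta}b_+b_-+\hc$ have norm one, so $\|PR_AP\|\le(m_A+m_{\bar A})^2/M^2$. Since $P\Psi=\Psi$ and $\langle R_A\rangle=1-2p_A$, Eq.~(\ref{cluster}) follows.

\section{Wino Pairs from Decays to Higgs Bosons}
\label{app:higgs}

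Take the Standard Model with a Majorana triplet of mass $m_{\tilde W}$ and the coupling $\sigma H^\dagger H$. We neglect electroweak symmetry breaking. Relative to $\sigma\to HH^\dagger$, the amplitude to emit a $W$ of momentum $q$ is $g_2T^aJ^\mu$, with
\begin{equation}
J^\mu=\frac{(2k_1+q)^\mu}{(k_1+q)^2}-\frac{(2k_2+q)^\mu}{(k_2+q)^2},\qquad q\cdot J=0 .
\end{equation}
Here $k_{1,2}$ are the Higgs momenta. Let $y_i=(k_i+q)^2/M^2$ and $\rho=q^2/M^2=e^{-L}$. Then
\begin{equation}
-M^2J^2=\frac{4+2\rho}{y_1y_2}-\frac4{y_1}-\frac4{y_2}+\frac{\rho}{y_1^2}+\frac{\rho}{y_2^2}.
\end{equation}
The ratio of three-body to two-body phase space is $M^2dy_1dy_2/16\pi^2$, over the region $y_1y_2\ge\rho$, $y_1+y_2\le1+\rho$. Using $T^aT^a=3/4$, the relative rate to emit a vector of mass squared $q^2$ is $(3\alpha_2/16\pi){\cal F}$, where
\begin{align}
{\cal F}&=(4+2\rho)I-(8+10\rho)L+17-16\rho-\rho^2,\\
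I&=\int_\rho^1\frac{dy}{y}\ln\frac{y(1+\rho-y)}{\rho}\ \ge\ \frac{L^2}{2}-\frac{\pi^2}{6}.
\end{align}
The inequality follows from $\ln(1+\rho-y)\ge\ln(1-y)$. For $L\ge3$ we have $10\rho L+16\rho+\rho^2<2.3$, and hence ${\cal F}\ge2(L-2)^2$. Being a rate, ${\cal F}$ is nonnegative for all $L\ge0$.

Because $J$ is conserved, integrating over the wino momenta gives the absorptive part of the vacuum polarization, as for heavy quarks in gluon jets~\cite{mn}. A Majorana triplet contributes as one Dirac fermion of unit charge, which supplies the factor
\begin{equation}
\frac{\alpha_2}{3\pi}\,\frac{dq^2}{q^2}\,t,\qquad t=\left(1+\frac{2m_{\tilde W}^2}{q^2}\right)\sqrt{1-\frac{4m_{\tilde W}^2}{q^2}} .
\end{equation}
Each pair yields two LSPs, so $\NL=(\alpha_2^2/8\pi^2)\int dL\;t\,{\cal F}$. We keep only the range $3\le L\le\ln(M^2/8m_{\tilde W}^2)$, where $t>0.88$. Integrating $2(L-2)^2$ and using $0.88/12>1/14$ gives Eq.~(\ref{higgs}). If the range is empty, Eq.~(\ref{higgs}) holds trivially.

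\section{A Lower Bound on the Yield}
\label{app:boltz}

Let $a(t)$ be the scale factor. The modulus energy density is ${\cal E}e^{-\Gamma t}/a^3$, and we take it to dominate from $t=0$. As usual, we neglect the share of the energy carried by LSPs. The equation of state satisfies $0\le w\le1/3$, so the Friedmann equations give
\begin{equation}
a^3\le\frac{3{\cal E}t^2}{4M_p^2},\qquad H\le\frac{2}{3t},\qquad \frac{d}{dt}(a^2H)\ge0 .
\label{friedmann}
\end{equation}
By the first of these, the final radiation density obeys
\begin{equation}
\rho_ra^4=\int_0^\infty\Gamma{\cal E}e^{-\Gamma t}a\,dt\le0.903\,{\cal E}\left(\frac{3{\cal E}}{4M_p^2\Gamma^2}\right)^{1/3},
\end{equation}
where we used $\int_0^\infty x^{2/3}e^{-x}dx<0.903$. Since $s=\frac43(\pi^2g_*/30)^{1/4}\rho_r^{3/4}$, the final entropy satisfies
\begin{equation}
sa^3\le1.52\,{\cal E}/T_R .
\label{entropy}
\end{equation}

Thermal production only adds LSPs, so their comoving number $X$ obeys $\dot X\ge\dot U-\dot VX^2$ for $t\ge t_0\equiv1/\Gamma$. Here
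\begin{equation}
U(t)=\frac{\NL{\cal E}}{M}\left(e^{-1}-e^{-\Gamma t}\right),\qquad V(t)=\sv\int_{t_0}^t\frac{dt'}{a^3}.
\end{equation}
The function $X_-=U/(1+UV)$ vanishes at $t_0$ and satisfies
\begin{equation}
\dot X_-=\frac{\dot U}{(1+UV)^2}-\dot VX_-^2\le\dot U-\dot VX_-^2 .
\end{equation}
By comparison $X\ge X_-$ at all later times, that is, $1/X\le1/U+V$.

The last inequality in Eq.~(\ref{friedmann}) gives $V(\infty)\le\sv/(a^3H)_{t_0}$. The second gives
\begin{equation}
(a^3H)_{t_0}=\left.\frac{a^3\rho_{\rm tot}}{3M_p^2H}\right|_{t_0}\ge\frac{{\cal E}}{2e\,M_p^2\,\Gamma}.
\end{equation}
Therefore
\begin{equation}
\frac1{X(\infty)}\le\frac{e}{\cal E}\left(\frac{M}{\NL}+2\sv M_p^2\,\Gamma\right).
\end{equation}
Combining this with Eq.~(\ref{entropy}) and $1/(1.52\,e)>0.24$ gives Eq.~(\ref{yield}).

\end{document}
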